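\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\ssX}{{\mathfrak X}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
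\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\van}{{\rm van}}

\title[Rigidity for Pencils of Calabi-Yau Varieties]{Rigidity for Pencils of Calabi-Yau Varieties beyond the Lefschetz Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y. Zhang proved that Lefschetz pencils of Calabi-Yau varieties are rigid. We remove the assumption that the singular fibers are nodal. On a projective manifold $Y$ with $H^1(Y,T_Y)=0$, every pencil of Calabi-Yau divisors whose base locus has rational singularities is rigid. On an arbitrary $Y$, the pencils with given critical values whose members are log canonical along the base locus define only finitely many families. We also give a criterion over any projective curve, which applies to families of complete intersections with smooth total space.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

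We work over $\C$. A \emph{Calabi-Yau manifold} is a connected projective manifold $X$ of dimension $n\ge2$ with $K_X\cong\sO_X$ and $H^i(X,\sO_X)=0$ for $0<i<n$.

\subsection*{The rigidity problem}

Let $f$ be a smooth polarized family of Calabi-Yau manifolds over a smooth quasi-projective curve $U$. A \emph{deformation} of $f$ is a smooth polarized family $\sX\to U\times T$, with $T$ smooth, connected and quasi-projective, which restricts to $f$ over a point $0\in T$. It is \emph{trivial} if the families $\sX_t\to U$ are all isomorphic, and $f$ is \emph{rigid} if all its deformations are trivial. The analogue of the Shafarevich conjecture would make every non-isotrivial family rigid. This is false by examples of Viehweg and Zuo \cite{VZ}, so one looks for geometric conditions that imply rigidity.

\begin{example}[Earlier results]\label{earlier}\
\begin{enumerate}
\item Zhang \cite[Theorem 4.1]{Zh} proved that non-isotrivial Lefschetz pencils of Calabi-Yau varieties are rigid. A Lefschetz pencil satisfies two conditions: (a) its base locus is smooth, and (b) each singular member has just one node. His proof uses (b) through the irreducibility of the monodromy on the vanishing cycles. He asks in \cite[\S2]{Zh} whether pencils of quintics that are not Lefschetz are rigid.
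\item A family with nonzero Yukawa coupling is rigid (Liu-Todorov-Yau-Zuo and Viehweg-Zuo; see \cite[\S6]{Zh}). Hodge-generic families of hypersurfaces are rigid by Engel-Lin-Tayou \cite{ELT}; see also Chen-Hu-Sun-Zuo \cite{CHSZ}.
\item The closest work is that of Sun, Yu and Zuo \cite[Theorem 1.2]{SYZ}. They prove rigidity when, near one singular fiber, the total space is smooth with trivial canonical bundle and the singularities are isolated with \emph{concentrated} spectrum. This means that the vanishing cohomology has at most one Hodge type for each weight and each monodromy eigenvalue, as it does for nodes and cusps. They also show that one fiber with isolated singularities is not enough \cite[\S4]{SYZ}.
\end{enumerate}
\end{example}

\subsection*{Rigidity without the Lefschetz condition}

Let $Y$ be a projective manifold of dimension $n+1\geq3$. A \emph{Calabi-Yau pencil} on $Y$ is a pair of independent sections $F,H$ of $K_Y^{-1}$ such that the general member
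$$X_u=\{F_u=0\},\qquad F_u=F+uH,\qquad X_\infty=\{H=0\},$$
is a Calabi-Yau manifold. Its \emph{base locus} is the scheme $Z=\{F=H=0\}$. If the finite set $S\subset\P^1$ contains all $u$ with $X_u$ singular, the pencil defines a smooth family $f$ over $U=\P^1\setminus S$, polarized by an ample line bundle on $Y$. We prove three results.

\begin{enumerate}
\item[(I)] \emph{If $Z$ has rational singularities, every deformation of $f$ has at most $h^1(Y,T_Y)$ moduli. In particular $f$ is rigid if $H^1(Y,T_Y)=0$} (Theorem \ref{main1}).

Thus on projective spaces, flag varieties and toric Fano manifolds, condition (b) can be deleted from Zhang's theorem and condition (a) can be weakened. Members with non-isolated singularities are allowed. The hypothesis $H^1(Y,T_Y)=0$ cannot be dropped, even if $Z$ is smooth (Example \ref{movingY}).

\item[(II)] \emph{Fix any $Y$ and $S$. The Calabi-Yau pencils on $Y$ that are smooth over $\P^1\setminus S$, and for which every pair $(Y,X_u)$ is log canonical near $Z$, define only finitely many families up to isomorphism} (Theorem \ref{main2}).

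Nothing is assumed away from $Z$. Finiteness can fail when a single member has log canonical threshold $n/(n+2)$ at a base point (Example \ref{cone}). Hence no bound smaller than $1$ on the thresholds works in all dimensions.

\item[(III)] \emph{For a relatively minimal Calabi-Yau fibration with smooth total space over a projective curve, the deformations of the smooth part give a trivial direct summand of the sheaf of first order deformations of the fibers} (Theorem \ref{main3}).

It follows that a family of complete intersections of dimension $n\ge3$ in a fixed projective space is rigid if its total space is smooth and each equation has positive degree on the curve (Corollary \ref{ci}).
\end{enumerate}

The proofs share one idea. A deformation gives a flat endomorphism $b$ of type $(-1,1)$, and we study its adjoint $b^*$. It defines a linear functional on the first order deformations of the smooth fibers. We show that this functional has no poles at the singular fibers. The positivity of the linear system then makes it vanish.

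Statement (II) concerns pencils on the fixed manifold $Y$; under its hypothesis we do not prove rigidity for abstract deformations. Nor do we classify the non-rigid pencils on $\P^{n+1}$.

\section{A Criterion for Rigidity}

\subsection*{Flat endomorphisms and their adjoints}

Let $f$ be a smooth polarized family of Calabi-Yau $n$-folds over $U$. The local system $\V=R^nf_*\C$ carries a polarized variation of Hodge structure, with Hodge filtration $\sF^\bullet$ and Hodge metric $h$. Let $\Omega$ be a local generator of the line bundle $\sF^n$. We use freely that such a variation on a quasi-projective manifold is semisimple, and that the Hodge components of a flat endomorphism are flat \cite{De,Sch}.

Let $b$ be a flat endomorphism of type $(-1,1)$. Up to sign, its $h$-adjoint $b^*$ is its adjoint for the flat Hermitian form given by the polarization. So $b^*$ is flat of type $(1,-1)$, and $b^*\sF^n=0$. If $c$ is another such endomorphism, then $c^*b$ preserves $\sF^n$, and
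\begin{equation}\label{pairing}
c^*b\,\Omega=\langle b,c\rangle\,\Omega,\qquad
\langle b,c\rangle=\frac{h(b\Omega,c\Omega)}{h(\Omega,\Omega)}.
\end{equation}
The function $\langle b,c\rangle$ is constant on $U$, being an eigenvalue of a flat endomorphism.

\begin{definition}
Let $\dd(f)$ be the space of flat endomorphisms of $\V$ of type $(-1,1)$, modulo those that annihilate $\sF^n$.
\end{definition}

By \eqref{pairing}, $\langle\ ,\ \rangle$ is positive definite on $\dd(f)$, and $b\mapsto b\Omega$ embeds $\dd(f)$ in $H^{n-1,1}$ of any one fiber.

\subsection*{Variations over a product}

Consider a deformation over $U\times T$, and let $\theta$ be the Higgs field of its variation $\V$. For a tangent vector $\tau$ at $t\in T$, the Hodge decomposition makes $b_\tau=\theta(\tau)$ an endomorphism of type $(-1,1)$ over $U\times\{t\}$. \emph{It is flat along $U\times\{t\}$.} This fact goes back to Faltings, Peters \cite{Pe} and Jost-Yau, and is \cite[Proposition 3.2]{Zh}.

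Contraction with $\Omega$ identifies $H^1(X,T_X)$ with $H^{n-1,1}(X)$ and sends the Kodaira-Spencer class of $\tau$ to $b_\tau\Omega$. The rank of $\tau\mapsto b_\tau\Omega$ at a general $t$ is the \emph{number of moduli} of the deformation.

\begin{lemma}\label{stable}
Every $\pi_1(T,t)$-invariant subspace of $\V_{u,t}$ is stable under $b_\tau^*$.
\end{lemma}

\begin{proof}
By semisimplicity the subspace is the image of a flat projector of $\V|_{\{u\}\times T}$. Its Hodge components are flat. Write $\nabla=D+\theta+\theta^*$, where $D$ preserves the Hodge decomposition. Comparing types shows that each component commutes with $\theta$ and $\theta^*$.
\end{proof}

\begin{proposition}\label{criterion}
A deformation of $f$ has at most $\dim\dd(f)$ moduli. A deformation with no moduli is trivial.
\end{proposition}

\begin{proof}
Let $k$ be the number of moduli. Fix $u\in U$ and take $\Omega$ of norm one at $(u,t)$. For general $t$ there are flat endomorphisms $b_1,\dots,b_k$ of type $(-1,1)$ over $U\times\{t\}$ such that the $b_i\Omega$ are orthonormal. Let $p_i$ be the orthogonal projector onto $\ker(b_i^*b_i-1)$. It is a polynomial in $b_i^*b_i$, so it is flat of type $(0,0)$, and it fixes $\Omega$. Replacing $b_i$ by $b_ip_i$, we may assume that $b_i$ has operator norm one. Let $t\to0$ and pass to a convergent subsequence. The limits commute with $\pi_1(U,u)$, have type $(-1,1)$, and send $\Omega$ to orthonormal vectors. Hence $k\le\dim\dd(f)$.

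Suppose $k=0$. The fibers have no vector fields, so local vector fields on $T$ lift uniquely to $\sX$ over $U$. By properness their flows give biholomorphic maps $\sX_t\to\sX_{t'}$ over $U$, which preserve the polarizations. These maps are algebraic, because they are sections of the scheme of polarized isomorphisms, which is finite over $U$ \cite{MM}.
\end{proof}

\section{The Geometry of Calabi-Yau Pencils}

Let $(F,H)$ be a Calabi-Yau pencil on $Y$, and put $L=K_Y^{-1}$. After a change of coordinate we assume $\infty\notin S$.

\begin{lemma}\label{vanishing}
We have $H^0(Y,K_Y)=H^1(Y,\sO_Y)=H^0(Y,\Omega^n_Y)=0$.
\end{lemma}

\begin{proof}
The first group vanishes because $-K_Y$ is effective and nonzero. The Albanese map contracts the general member $X$. So it factors rationally through $\P^1$ and is constant. Finally, the sequence $0\to K_Y\to\sO_Y\to\sO_X\to0$ gives $h^n(\sO_Y)=h^1(K_Y)\le h^1(\sO_Y)=0$.
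\end{proof}

\subsection*{The invariant part}

Write $\V=\V^{\rm inv}\oplus\V'$, where $\V^{\rm inv}$ is the largest constant subsystem. Flat endomorphisms preserve both summands. The total space of $f$ is birational to $Y$. By the global invariant cycle theorem \cite[4.1.1]{De} and Lemma \ref{vanishing}, $\V^{\rm inv}$ has no $(n,0)$ part, so $\sF^n$ lies in $\V'$. Every element of $\dd(f)$ therefore has a representative $b$ such that
\begin{equation}\label{normal}
b=b^*=0\quad\text{on }\V^{\rm inv}.
\end{equation}
Let $\V_\van$ be the kernel of the Gysin map $\V\to H^{n+2}(Y)$. It contains $\V'$, since the target is constant. There is an exact sequence
\begin{equation}\label{gysin}
H^{n+1}(Y)\longrightarrow H^{n+1}(Y\setminus X_u)\xrightarrow{\ \Res\ }\V_{\van,u}\longrightarrow0.
\end{equation}

\subsection*{The functional of a flat endomorphism}

For $P\in H^0(Y,L)$, both $1/F_u$ and $P/F_u^2$ are rational $(n+1)$-forms on $Y$. From now on we put
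$$\Omega=\Res\frac1{F_u},\qquad \eta_P=\Res\frac{P}{F_u^2}.$$
The class $-\eta_P$ is the derivative of $\Omega$ when $F_u$ moves in the direction $P$, so it lies in $\sF^{n-1}$. For $b\in\dd(f)$ we define a function $\lambda_b(P)$ of $u$ by
$$b^*\eta_P=\lambda_b(P)\,\Omega,\qquad\text{that is,}\qquad
\lambda_b(P)=\frac{h(\eta_P,b\Omega)}{h(\Omega,\Omega)}.$$

\begin{lemma}\label{rational}
The function $\lambda_b(P)$ is rational, is regular on $U$, and vanishes at $\infty$. Moreover $\lambda_b(H)=0$.
\end{lemma}

\begin{proof}
The Gauss-Manin connection has regular singularities, so the flat endomorphism $b^*$ is algebraic. The sections $u\Omega$ and $u^2\eta_P$ are regular at $\infty$, and the first generates $\sF^n$ there. Finally $b^*\eta_H=-\nabla_{\partial_u}(b^*\Omega)=0$.
\end{proof}

\begin{lemma}\label{bound}
If $\lambda_b(P)=0$ for all $b$ and $P$, then $\dim\dd(f)\le h^1(Y,T_Y)$.
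\end{lemma}

\begin{proof}
Fix a smooth member $X$. Let $A\subset H^{n-1,1}_\van(X)$ be the space of $(n-1,1)$-components of the $\eta_P$. By hypothesis, $\dd(f)$ embeds in the orthogonal complement of $A$ in $H^{n-1,1}_\van(X)$.

The space $H^{n-1,1}_\van(X)$ is the image of $H^1(\Omega_Y^n(\log X))$ under the residue. Contraction with $1/F_u$ and $\Omega$ identifies this map with the restriction $H^1(T_Y(-\log X))\to H^1(T_X)$. Consider the exact sequence
$$H^0(X,L|_X)\longrightarrow H^1(Y,T_Y(-\log X))\longrightarrow H^1(Y,T_Y).$$
The induced map $H^0(L|_X)\to H^1(T_X)$ is the Kodaira-Spencer map. Its image is $A$, because $H^1(\sO_Y)=0$. So $A$ has codimension at most $h^1(T_Y)$.
\end{proof}

\section{The Rigidity of Pencils with Mild Base Locus}

\begin{theorem}\label{main1}
Let $f$ be the family of a Calabi-Yau pencil on $Y$ whose base locus $Z$ has rational singularities. Then every deformation of $f$ has at most $h^1(Y,T_Y)$ moduli. If $H^1(Y,T_Y)=0$, then $f$ is rigid.
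\end{theorem}

\begin{proof}
By Proposition \ref{criterion} and Lemma \ref{bound}, it suffices to show that $\lambda=\lambda_b(P)$ vanishes for all $b$ and $P$. We take $b$ as in \eqref{normal}.

\emph{Step 1: a primitive of $\eta_P$.} For $u\in U\setminus\{\infty\}$ consider the holomorphic $n$-form
$$\sigma=\frac PH\,\Omega=\Res\frac{P}{HF_u}\qquad\text{on }X_u\setminus Z.$$
The Cartier divisor $Z\subset X_u$ is Gorenstein with rational singularities. So it is canonical, and $(X_u,Z)$ is purely log terminal \cite[5.24, 5.50]{KM}. On a log resolution of this pair, the exceptional discrepancies are integers greater than $-1$. Hence $\sigma$ has at most a simple pole along the smooth strict transform of $Z$, and no other pole. Its class therefore lies in $\sF^n\HH_u$, where
$$\HH_u=W_{n+1}H^n(X_u\setminus Z).$$
Let $j:\V_u\to\HH_u$ be the restriction. Differentiating under the residue gives
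\begin{equation}\label{primitive}
\nabla\sigma=-j(\eta_P)\,du.
\end{equation}

The image of $j$ is $W_n\HH_u$. Its kernel consists of the classes of $n$-cycles in $Z$. These classes are invariant, since $Z$ lies in every member. By \eqref{normal} we can write $b^*=\beta\circ j$, with a flat map
$$\beta:W_n\HH\longrightarrow\V,\qquad\beta(\sF^p)\subset\sF^{p+1}.$$
Then \eqref{primitive} gives $\lambda\Omega\,du=-\beta(\nabla\sigma)$. It also shows that the image $r$ of $\sigma$ in $\Gr^W_{n+1}\HH$ is flat.

\emph{Step 2: the behavior at a point $s\in S$.} On a small punctured disk about $s$, the spaces $\HH_u$ form a geometric variation of mixed Hodge structure. Substitute $u=s+w^m$ so that the monodromies of $\V$ and $\HH$ become unipotent, and write $N$ for their logarithms. We use the following result of Steenbrink and Zucker \cite[(3.13) and \S5]{SZ}. The filtration $\sF$ extends by subbundles to the canonical extension of $\HH$. The fiber $\HH_0$ at $w=0$ carries a mixed Hodge structure $(\sF,M)$ for which $N$ has type $(-1,-1)$. The sequence
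$$0\longrightarrow W_n\HH_0\longrightarrow\HH_0\longrightarrow\Gr^W_{n+1}\HH_0\longrightarrow0$$
is an exact sequence of mixed Hodge structures, whose outer terms carry Schmid's limit structures.

The section $r$ is flat and single valued, so $r(0)\in\sF^n\cap\ker N\subset\sF^n\cap M_{n+1}$. A surjection of mixed Hodge structures is surjective on each piece of the Deligne bigrading. So $r(0)$ lifts to an element
$$x\in\sF^n\cap M_{n+1}\HH_0.$$
Choose a holomorphic section $\sigma'$ of the extended bundle $\sF^n\HH$ which lifts $r$ and has $\sigma'(0)=x$. Then $\sigma-\sigma'$ lies in $\sF^nW_n\HH$, which $\beta$ annihilates. As $\beta$ is flat, we get
$$\lambda\Omega\,du=-\beta(\nabla\sigma')=-\beta(\nabla_{w\partial_w}\sigma')\,\frac{dw}{w}.$$
Here $\beta(\nabla_{w\partial_w}\sigma')$ is a section of the canonical extension of $\V$, and its value at $0$ is a multiple of $\beta(Nx)$. We have $Nx\in\sF^{n-1}\cap M_{n-1}\cap W_n\HH_0$. The map $\beta$ commutes with $N$, so it preserves the monodromy weight filtrations. Hence
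$$\beta(Nx)\in\sF^n\cap M_{n-1}\V_0=0,$$
because the limit $\V_0$ has only Hodge types $(p,q)$ with $q\ge0$. Thus $\lambda\Omega\,du=\xi(w)\,dw$, where $\xi$ is a holomorphic section of the canonical extension. The Hodge norm of $\xi$ is bounded by a power of $|\log|w||$ \cite{Sch}. So $\lambda\Omega\,du$ is square integrable near $s$.

\emph{Step 3: conclusion.} By Lemma \ref{rational}, $\lambda\Omega\,du$ is holomorphic on $U$, including at $\infty$. By Step 2 and Fubini's theorem, $\lambda\,du\wedge\Omega$ is a square integrable holomorphic $(n+1)$-form on the total space of $f$. This space is birational to $Y$, so the form extends to a section of $K_Y$. It vanishes by Lemma \ref{vanishing}.
\end{proof}

\begin{corollary}\label{homog}
Let $Y$ be a projective space, a rational homogeneous manifold or a toric Fano manifold. Every Calabi-Yau pencil on $Y$ whose base locus has rational singularities is rigid. In particular, a pencil of quintic threefolds with smooth general member is rigid if its base surface has at most Du Val singularities.
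\end{corollary}

\begin{proof}
These manifolds have $H^1(Y,T_Y)=0$, by Bott's theorem in the homogeneous case and by Bott vanishing for $T_Y=\Omega_Y^n\otimes K_Y^{-1}$ in the toric case.
\end{proof}

In the examples we put $d=n+2$ and $G_t=y_0^d+y_1^d+t\,y_0^{d-2}y_1^2$, where $t$ runs over the values for which $G_t$ has distinct roots.

\begin{example}
Let $A,B$ be general binary forms of degree $d$, and let the $c_i$ be general constants. Put
$$F=A(x_0,x_1)+\sum_{i=2}^{n+1}x_i^d,\qquad H=B(x_0,x_1)+\sum_{i=2}^{n+1}c_ix_i^d.$$
The base locus is smooth, so this non-isotrivial pencil on $\P^{n+1}$ is rigid. None of the criteria in Example \ref{earlier} applies to it. Each singular point is either the vertex of a cone of degree $d$ or has the form $z^2+x_2^d+\dots+x_{n+1}^d$. Both singularities are weighted homogeneous, with a nonzero element of weight one in the Milnor algebra, so their spectra are not concentrated. The Yukawa coupling vanishes because $B^2$ lies in the Jacobian ideal. The diagonal symmetries show that the family is not Hodge-generic.
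\end{example}

\begin{example}[The hypothesis on $Y$ is needed]\label{movingY}
Let $A(x_0,\dots,x_n)$ be a general form of degree $d$. The Fano manifold
$$Y_t=\{A(x)+G_t(y)=0\}\subset\P^{n+2}$$
has $K_{Y_t}^{-1}=\sO(1)$. The pencil $x_0+ux_1=0$ on $Y_t$ is non-isotrivial and has smooth base locus. Its members are the hypersurfaces
$$A(-ux_1,x_1,\dots,x_n)+G_t(y)=0,$$
so its critical values do not depend on $t$. The monomial $y_0^{d-2}y_1^2$ is not in the Jacobian ideal at $t=0$, so varying $t$ is a nontrivial deformation. The equations are of the type used in \cite{VZ} and \cite[\S4]{SYZ}. Here, in addition, the total space is smooth over all of $\P^1$ and every fiber has only isolated singularities.
\end{example}

\section{The Finiteness of Pencils with Given Critical Values}

\begin{theorem}\label{main2}
Fix a projective manifold $Y$ and a finite set $S\subset\P^1$. Consider Calabi-Yau pencils on $Y$ that are smooth over $U=\P^1\setminus S$, and the condition
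\begin{center}
$(*)$\quad for every $s\in S$, the pair $(Y,X_s)$ is log canonical near $Z$.
\end{center}
\begin{enumerate}
\item Let $(F_t,H_t)$ be an algebraic family of such pencils over a smooth connected quasi-projective variety $T$. If one of them satisfies $(*)$, the resulting deformation over $U\times T$ is trivial.
\item The pencils satisfying $(*)$ define only finitely many isomorphism classes of polarized families over $U$.
\end{enumerate}
\end{theorem}

We write $F_{u,t}=F_t+uH_t$, with zero divisor $X_{u,t}$. We shall express $\lambda_b(P)$ as a quotient of two periods over cycles that survive in a suitable limit.

\subsection*{Cycles that survive a degeneration}

Call a regular top form on a smooth variety \emph{logarithmic} if it has at most simple poles on a smooth compactification with normal crossing boundary.

\begin{lemma}\label{model}
Let $s\in S$, and let $m\ge1$ and $k$ be integers. Let $\sW\to\A^1\times T$ be a smooth morphism of relative dimension $n+1$, and let $\mu:\sW\to Y$ be a morphism. Write $\varepsilon$ for the coordinate on $\A^1$, and put $u=s+\varepsilon^m$. Assume that:
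\begin{enumerate}
\item[(i)] $\mu(\sW_{\varepsilon,t})\subset Y\setminus X_{u,t}$ for $\varepsilon\ne0$;
\item[(ii)] the relative form $\omega=\varepsilon^k\mu^*(1/F_{u,t})$ is regular on $\sW$, and its restriction to each $\sW_{0,t}$ is nonzero and logarithmic.
\end{enumerate}
Then the following holds for general $t$ and every tangent vector $\tau$ at $t$. If $\varepsilon^{m-1}\mu^*(P/F_{u,t})$ is regular on the part of $\sW$ over $t$, then $\lambda_{b_\tau}(P)$ has no pole at $s$.
\end{lemma}

\begin{proof}
After shrinking $T$, the varieties $\sW_{0,t}$ form a topological fiber bundle over $T$ \cite[Corollaire 5.1]{Ve}. Let
$$I_t=\ker\bigl(\mu_*:H_{n+1}(\sW_{0,t},\C)\to H_{n+1}(Y,\C)\bigr).$$
Lift the real vector field $\partial/\partial\operatorname{Re}\varepsilon$ on $\A^1\times T$ to a $C^\infty$ vector field on $\sW$. Its flow exists for a short time on each compact set. So it moves a cycle $\Gamma$ with class in $I_t$ to cycles $\Gamma_\varepsilon$ in $\sW_{\varepsilon,t}$, for small $\varepsilon>0$. The cycle $\mu_*\Gamma_\varepsilon$ lies in $Y\setminus X_{u,t}$ and is homologous to zero in $Y$. By \eqref{gysin}, integration over it defines a functional $\gamma_\Gamma$ on $\V_\van$, which is flat in $u$.

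Let $K\subset\V_\van$ be the common kernel of these functionals. The same flow moves a continuous family of cycles over a loop in $T$, since such a family is compact. Hence $K$ is invariant under $\pi_1(T,t)$. By Lemma \ref{stable}, $b_\tau^*$ preserves $\V_\van$ and $K$. So for each $\Gamma\in I_t$ there is a $\Gamma'\in I_t$ with
$$\gamma_\Gamma\circ b_\tau^*=\gamma_{\Gamma'}.$$
This identity holds for all small $\varepsilon$ at once, because $b_\tau^*$ is flat along $U$.

By (ii) and \cite[3.2.13]{De}, $\omega$ defines a nonzero class in $\sF^{n+1}H^{n+1}(\sW_{0,t})$. The map $\mu^*$ is strict for $\sF$ and $H^0(K_Y)=0$, so this class does not come from $H^{n+1}(Y)$. We can therefore choose $\Gamma\in I_t$ with $\int_\Gamma\omega\ne0$. Then, as $\varepsilon\to0^+$,
$$\lambda_{b_\tau}(P)=\frac{\gamma_{\Gamma'}(\eta_P)}{\gamma_\Gamma(\Omega)}
=\frac{\int_{\Gamma'_\varepsilon}\mu^*(P/F_{u,t})\,\omega}{\int_{\Gamma_\varepsilon}\omega}
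=O(\varepsilon^{1-m})=o(|u-s|^{-1}).$$
A rational function of $u$ with this bound has no pole at $s$.
\end{proof}

\subsection*{Proof of Theorem \ref{main2}}

The pairs $(F,H)$ that define Calabi-Yau pencils smooth over $U$ form a constructible subset of $H^0(Y,L)^2$. It is a finite union of smooth connected locally closed subvarieties. So (2) follows from (1).

We prove (1). By Proposition \ref{criterion} we must show that $b_\tau\Omega=0$ at a general $t$. For this we may replace $T$ by an \'etale cover of a dense open subset. The set of $(y,t)$ such that $(Y,X_{s,t})$ is not log canonical at $y$ is Zariski closed, by semicontinuity of the log canonical threshold \cite[\S9.5.D]{La}. As $Y$ is proper, $(*)$ is an open condition, and we may assume that it holds on all of $T$.

Fix $s\in S$. We claim that for general $t$ no $\lambda_{b_\tau}(P)$ has a pole at $s$. After shrinking $T$ there are two cases.

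\emph{Case 1: $(Y,X_{s,t})$ is log canonical for all $t$.} Take $m=1$, $k=0$ and
$$\sW=\{(y,\varepsilon,t):F_{s+\varepsilon,t}(y)\ne0\}.$$
Log canonicity says exactly that $1/F_{s,t}$ is logarithmic on $Y\setminus X_{s,t}$. So Lemma \ref{model} applies to every $P$.

\emph{Case 2: $(Y,X_{s,t})$ has threshold $c<1$ for all $t$.} We may assume that there is a simultaneous log resolution $Y'\to Y\times T$ of the divisors $X_{s,t}+X_{\infty,t}$. We may also assume that a component $E$ of its normal crossing divisor has connected fibers $E_t$ and computes the threshold. Thus
$$c=(a+1)/m,$$
where $m$ is the order of $F_{s,t}$ along $E$ and $a$ is the coefficient of $E$ in the relative canonical divisor. The image $\Sigma_t\subset X_{s,t}$ of $E_t$ lies in the locus where the pair is not log canonical. By $(*)$, $H_t$ has no zero on $\Sigma_t$. So $P/H_t$ is constant on the projective variety $\Sigma_t$. Since $\lambda_{b_\tau}(H_t)=0$, it suffices to treat those $P$ that vanish on $\Sigma_t$.

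Remove from $Y'$ all components of the normal crossing divisor other than $E$. Call the result $Y^\circ$, and put $E^\circ=E\cap Y^\circ$. On $Y^\circ$, the function $\varphi=F_{s,t}/H_t$ has divisor $mE^\circ$, and the pullback $\alpha$ of the form $1/H_t$ has divisor $aE^\circ$. Let $\sN\to\A^1\times T$ be the deformation of $Y^\circ$ to the normal bundle of $E^\circ$. It is smooth, and it is given locally by the substitution $z\mapsto\varepsilon z$ in an equation $z$ of $E^\circ$. So $\varphi'=\varepsilon^{-m}\varphi$ and $\alpha'=\varepsilon^{-a-1}\alpha$ are regular on $\sN$. Put
$$\sW=\{\varphi'\ne0,-1\}\subset\sN,$$
with its natural map $\mu$ to $Y$. For $u=s+\varepsilon^m$ we have $F_{u,t}=\varepsilon^mH_t(\varphi'+1)$. This gives (i), and
$$\omega=\varepsilon^{m-a-1}\mu^*\frac1{F_{u,t}}=\frac{\alpha'}{\varphi'+1},\qquad
\varepsilon^{m-1}\mu^*\frac{P}{F_{u,t}}=\frac{\varepsilon^{-1}\mu^*(P/H_t)}{\varphi'+1}.$$
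Both expressions are regular, the second because $P$ vanishes on $\Sigma_t$.

It remains to see that the nonzero form $\omega|_{\sW_{0,t}}$ is logarithmic. Near any point of the compact manifold $E_t$, choose coordinates $y_1,\dots,y_n$ in which the other components are $y_1=0,\dots,y_l=0$. Let $m_i$ and $a_i$ be their orders and coefficients, so that $a_i+1\ge cm_i$. At $\varepsilon=0$, up to units depending only on $y$,
$$\varphi'=z^m\prod_{i\le l}y_i^{m_i},\qquad
\alpha'=z^a\prod_{i\le l}y_i^{a_i}\,dz\wedge dy_1\wedge\dots\wedge dy_n.$$
Hence, up to such a unit and a choice of branches,
$$\omega=\prod_{i\le l}y_i^{a_i+1-cm_i}\cdot
\frac{(\varphi')^{c}}{\varphi'+1}\,\frac{d\varphi'}{\varphi'}\wedge
\bigwedge_{i\le l}\frac{dy_i}{y_i}\wedge\bigwedge_{i>l}dy_i.$$
The first product is bounded. Since $0<c<1$, the next factor is a bounded multiple of $d\log\varphi'$ away from $\varphi'=-1$, and of $d\log(\varphi'+1)$ near $\varphi'=-1$. Take a normal crossing compactification of $\sW_{0,t}$ to which the maps to $E_t$ and, by $\varphi'$, to $\P^1$ extend. Locally on it, $\omega$ is a bounded multiple of a product of logarithmic one-forms, so it has at most simple poles. Thus (ii) holds, and Lemma \ref{model} proves the claim.

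By the claim and Lemma \ref{rational}, $\lambda_{b_\tau}(P)=0$ for all $P$. The derivative of $\Omega$ along $\tau$ is $-\eta_{\tau F}-u\,\eta_{\tau H}$, and it is congruent to $b_\tau\Omega$ modulo $\sF^n$. Hence $b_\tau^*b_\tau\Omega=0$, and so $b_\tau\Omega=0$. \qed

\medskip
{\bf Remark.} Case 2 is a version of the relation between the log canonical threshold and the leading term of periods, due to Varchenko \cite{Va} for isolated singularities. The idea of comparing a deformation with the cycles of a degenerate fiber also appears in \cite{SYZ}.

\begin{example}[Condition $(*)$ is needed]\label{cone}
Let $A,B$ be general forms of degree $d$ in $x_1,\dots,x_n$. The pencils
$$A(x)+uB(x)+G_t(y)=0$$
on $\P^{n+1}$ are non-isotrivial families of the kind found in \cite{VZ}. Their critical values do not depend on $t$, and varying $t$ is a nontrivial deformation. All members but one are smooth along the base locus. The exception is the cone $B(x)=0$. It has threshold $n/(n+2)$ along the line $x=0$, which meets the base locus. So Zhang's question on quintic pencils has a negative answer in general, and a positive one under the hypothesis of Corollary \ref{homog}.
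\end{example}

\section{The Rigidity of Families with Smooth Total Space}

Let $\bar f:\ssX\to C$ be a morphism from a projective manifold onto a smooth projective curve. Suppose that it restricts to a smooth family $f$ of Calabi-Yau $n$-folds over $U=C\setminus S$. We call $\bar f$ \emph{relatively minimal} if $K_\ssX=\bar f^*\Lambda$ for a line bundle $\Lambda$ on $C$. The sheaf of first order deformations of the fibers is
$$\sT^1=R^1\bar f_*\bigl[T_\ssX\to\bar f^*T_C\bigr],$$
with $T_\ssX$ in degree $0$. Its fiber at $u\in U$ is $H^1(X_u,T_{X_u})$.

\begin{theorem}\label{main3}
If $\bar f$ is relatively minimal, then $\dd(f)\otimes\sO_C$ is a direct summand of $\sT^1$. In particular, $f$ is rigid if $\Hom(\sT^1,\sO_C)=0$.
\end{theorem}

\begin{proof}
Let $\sM$ be the zeroth cohomology of the direct image of the right $D$-module $K_\ssX$. We index its Hodge filtration $\sM_0\subset\sM_1\subset\cdots$ so that $\sM_p|_U=K_U\otimes\sF^{n-p}$. The direct image is computed by the complex with $K_\ssX\otimes\bigwedge^iT_\ssX\otimes\bar f^*D_C$ in degree $-i$. By Saito's theorem \cite[5.3.1]{Sa} the filtered direct image is strict. Hence
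$$\sM_0=\bar f_*K_\ssX=\Lambda,\qquad \sM_1/\sM_0=\Lambda\otimes\sT^1.$$
By the same theorem, $\sM$ is the filtered direct sum of the minimal extension $\sM'$ of $\sM|_U$ and a module supported on $S$. As $\Lambda$ is torsion free, $\sM_0=\sM'_0$.

Let $\iota:U\to C$ be the inclusion, and let $\sV$ be the Deligne extension of $\V$ with residue eigenvalues in $(-1,0]$. By \cite[3.2.2]{Sa},
$$\sM'_p=\sum_{i\ge0}\bigl(K_C\otimes(\sV\cap\iota_*\sF^{n-p+i})\bigr)\cdot D_C^{\le i}.$$
A flat endomorphism of $\V$ preserves $\sV$ and acts $D_C$-linearly on $\sM'$. So for $b$ of type $(-1,1)$ we have $b\sM'_p\subset\sM'_{p+1}$ and $b^*\sM'_p\subset\sM'_{p-1}$. Extending by zero on the other summand, we obtain maps
$$b:\sO_C\longrightarrow\sT^1,\qquad b^*:\sT^1\longrightarrow\sO_C$$
on all of $C$. Let $b_1,\dots,b_k$ represent an orthonormal basis of $\dd(f)$. By \eqref{pairing}, the composite $\sO_C^k\to\sT^1\to\sO_C^k$ of the maps $(b_i)$ and $(b_i^*)$ is the identity. The last assertion follows from Proposition \ref{criterion}.
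\end{proof}

\begin{corollary}\label{ci}
Let $\ssX\subset\P^{n+r}\times C$ be a family of complete intersections of dimension $n\ge3$, defined by sections of $\sO(d_i)\boxtimes M_i$ for $1\le i\le r$. Suppose that $\sum d_i=n+r+1$ and that every line bundle $M_i$ has positive degree. If $\ssX$ is smooth, the family is rigid.
\end{corollary}

\begin{proof}
By adjunction the family is relatively minimal. The complex $[T_\ssX\to\bar f^*T_C]$ is quasi-isomorphic to $[T_{\P^{n+r}}|_\ssX\to N_\ssX]$, where $N_\ssX$ is the normal bundle. This gives a map
$$\bigoplus_iH^0(\P^{n+r},\sO(d_i))\otimes M_i\longrightarrow\sT^1.$$
It is surjective over $U$, because every first order deformation of a smooth complete intersection of dimension at least three comes from its equations. Since $\Hom(M_i,\sO_C)=0$ for all $i$, we get $\Hom(\sT^1,\sO_C)=0$.
\end{proof}

\begin{thebibliography}{CHSZ}
\bibitem[CHSZ]{CHSZ} K. Chen, T. Hu, R. Sun \& K. Zuo, \emph{On the distribution of non-rigid families in the moduli spaces}, arXiv:2408.11604.
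\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge} II, Publ. Math. I.H.\'E.S. {\bf 40} (1971) 5--57.
\bibitem[ELT]{ELT} P. Engel, A. Lin \& S. Tayou, \emph{Shafarevich's conjecture for families of hypersurfaces over function fields}, arXiv:2410.06387.
\bibitem[KM]{KM} J. Koll\'ar \& S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.
\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry} II, Springer, 2004.
\bibitem[MM]{MM} T. Matsusaka \& D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. {\bf 86} (1964) 668--684.
\bibitem[Pe]{Pe} C. Peters, \emph{Rigidity for variations of Hodge structure and Arakelov-type finiteness theorems}, Compositio Math. {\bf 75} (1990) 113--126.
\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS {\bf 24} (1988) 849--995.
\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973) 211--319.
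\bibitem[SZ]{SZ} J. Steenbrink \& S. Zucker, \emph{Variation of mixed Hodge structure} I, Invent. Math. {\bf 80} (1985) 489--542.
\bibitem[SYZ]{SYZ} R. Sun, C. Yu \& K. Zuo, \emph{Rigidity criterion for certain Calabi-Yau families}, arXiv:2601.17894.
\bibitem[Va]{Va} A. N. Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. {\bf 18} (1982) 469--512.
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. {\bf 36} (1976) 295--312.
\bibitem[VZ]{VZ} E. Viehweg \& K. Zuo, \emph{Complex multiplication, Griffiths-Yukawa couplings, and rigidity for families of hypersurfaces}, J. Algebraic Geom. {\bf 14} (2005) 481--528.
\bibitem[Zh]{Zh} Y. Zhang, \emph{Rigidity for families of polarized Calabi-Yau varieties}, J. Differential Geom. {\bf 68} (2004) 185--222; numbering as in arXiv:math/0308034.
\end{thebibliography}

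\end{document}
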